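\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\let\le\leqslant
\let\ge\geqslant

\title{On Schmidt's problem and walks on subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zudilin proved that, for every integer $r\ge2$, the equations
\[
\sum_{k=0}^n\binom nk^r\binom{n+k}k^r
=\sum_{k=0}^n\binom nk\binom{n+k}kc_k^{(r)},
\qquad n=0,1,2,\dots,
\]
determine integers $c_k^{(r)}$. We prove this by showing that
$c_k^{(r)}$ counts walks from a set to its complement. The argument
needs one reflection and Pascal's rule. It also yields Zudilin's
explicit formulae and the divisibility conjectured by Strehl.
\end{abstract}

\maketitle

\section{Recalling the problem}

In 1992, A.\,L.~Schmidt \cite{Sc1} asked the following question,
which later became a research problem in \cite[p.~256]{GKP}.

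\begin{problem}
Fix an integer $r\ge2$, and let $c_0^{(r)},c_1^{(r)},\dots$ be the
unique solution of the triangular system
\begin{equation}\label{def}
\sum_{k=0}^n\binom nk^r\binom{n+k}k^r
=\sum_{k=0}^n\binom nk\binom{n+k}kc_k^{(r)},
\qquad n=0,1,2,\dotsc.
\end{equation}
Must this solution consist of integers?
\end{problem}

Schmidt \cite{Sc2} and V.~Strehl \cite{St} settled the case $r=2$,
which links the Ap\'ery numbers to the Franel numbers. Combinatorial
treatments of that case are given in \cite{St} and by D.~Callan
\cite{Ca}. Strehl also settled $r=3$. The general solution is due to
W.~Zudilin \cite{Zu}, who expressed $c_n^{(r)}$ as a multiple sum by
means of Andrews's transformation of very-well-poised hypergeometric
series.

A much shorter route to integrality was found by V.\,J.\,W.~Guo and
J.~Zeng \cite[Lemma~4.2]{GZ1}, \cite{GZ2}; see also T.~Thanatipanonda
\cite{Th}. They expand each summand on the left of \eqref{def} by
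induction on~$r$. The induction step is the three-parameter identity
\[
\binom ni\binom{n+i}i\binom nj\binom{n+j}j
=\sum_k\binom{i+j}i\binom j{k-i}\binom kj\binom nk\binom{n+k}k,
\]
which Guo and Zeng obtain from the Pfaff--Saalsch\"utz formula and
Thanatipanonda verifies by Zeilberger's algorithm.

The purpose of this note is to show that no such identity has to be
found or verified. We too expand each summand separately, but the
coefficients arise as cardinalities, so they are integers before
anything is computed. There is no induction on~$r$, and the only
binomial identity in the proof of integrality is Pascal's rule.
The same count gives the rest of the results of \cite{Zu}: the
explicit formulae (Theorem~\ref{T1}(b)) and Strehl's conjecture
(Theorem~\ref{T2}). No result from the literature is assumed.
For integers $a\ge0$ and $b$, we put $\binom ab=0$ unless
$0\le b\le a$.

\begin{theorem}\label{T1}
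{\rm(a)} All the $c_n^{(r)}$ are integers. More precisely, let $A$ be
an $n$-element subset of a $2n$-element set~$X$. Then $c_n^{(r)}$ is
the number of ways to choose $j\in\{0,\dots,n\}$ and to turn $A$ into
$X\setminus A$ in $r$ rounds, where in each round one deletes $j$
elements and then inserts $j$ elements of~$X$. Deleted elements may
be inserted again at once.

{\rm(b)} We have
\[
c_n^{(2)}=\sum_{j=0}^n\binom{2j}j\binom nj\binom j{n-j},
\qquad
c_n^{(3)}=\sum_{j=0}^n\binom{2j}j^2\binom nj^2\binom{2j}{n-j},
\]
and, for $s\ge2$,
\begin{align*}
c_n^{(2s)}
&=\sum\binom{2j}j^{2s-1}\binom nj
\binom j{n-k_1}\binom{k_1}j\binom{k_1+j}{k_1-j}\\
&\qquad\qquad\times\binom{2j}{k_{s-1}-j}
\prod_{i=2}^{s-1}\binom{2j}{k_{i-1}-k_i}\binom{k_i+j}{k_i-j}^2,\\
c_n^{(2s+1)}
&=\sum\binom{2j}j^{2s}\binom nj^2\binom{2j}{k_{s-1}-j}
\prod_{i=1}^{s-1}\binom{2j}{k_{i-1}-k_i}\binom{k_i+j}{k_i-j}^2,
\end{align*}
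where both sums run over $n=k_0\ge k_1\ge\dots\ge k_{s-1}\ge j\ge0$.
\end{theorem}

\section{Reflecting walks}

The \emph{Legendre transform} of a sequence $\{c_k\}$ is the sequence
\begin{equation}\label{leg}
a_n=\sum_{k=0}^n\binom nk\binom{n+k}kc_k.
\end{equation}
By inverting it, Strehl was led to the numbers
\[
t_{n,j}^{(r)}=\sum_{k=j}^n(-1)^{n-k}d_{n,k}\binom{k+j}{k-j}^r,
\qquad
d_{n,k}=\binom{2n}{n-k}-\binom{2n}{n-k-1},
\]
and to the following refinement of Problem~1, conjectured in
\cite[Section~4.2]{St} and first proved in \cite{Zu}.

\begin{theorem}\label{T2}
For $r\ge2$ and $0\le j\le n$, the product $\binom{2j}jt_{n,j}^{(r)}$
is divisible by $\binom{2n}n$.
\end{theorem}

Both theorems have the same source. The number of walks that start at
a given set is the Legendre transform of the number of those that end
at its complement (Proposition~\ref{P2} below).

Fix a sequence of integers $h=(h_0,\dots,h_m)$ with $m\ge0$ and
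$h_0,h_m\le0$. Let $X$ be a set of $2n$ elements. An \emph{$h$-walk}
in~$X$ is a sequence $A_0,\dots,A_m$ of subsets of~$X$ such that
$|A_i|=n+h_i$ and, of any two consecutive members, one contains the
other. For subsets $A,B$ of sizes $n+h_0$ and $n+h_m$, let $w_X(A,B)$
be the number of $h$-walks with $A_0=A$ and $A_m=B$.

If $A$ and $B$ are \emph{disjoint}, then relabelling the elements shows
that $w_X(A,B)$ depends only on $h$ and~$n$. We denote this number by
$e_h(n)$, and we put $e_h(n)=0$ if $n+h_0$ or $n+h_m$ is negative.

\begin{proposition}\label{P1}
For all $A,B\subseteq X$ of sizes $n+h_0$ and $n+h_m$,
\begin{equation}\label{key}
w_X(A,B)=\sum_{k=0}^n\binom{|A\cap B|}{n-k}e_h(k).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $d=|A\cap B|$, for all $n$ at once. The case $d=0$
is the definition of $e_h(n)$. If $d>0$, choose $x\in A\cap B$. Since
$|A\cup B|\le2n-d$, we can also choose $y\in X\setminus(A\cup B)$.
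Let $B'$ be $B$ with $x$ replaced by~$y$.

Call a set \emph{neutral} if it contains both of $x,y$ or neither.
A set containing only~$x$ of these two cannot be followed by a set
containing only~$y$. So if a walk from~$A$ has no neutral member, then
all its members contain $x$ and omit~$y$. Deleting $x$ identifies such
walks from $A$ to~$B$ with the $h$-walks from $A\setminus\{x\}$ to
$B\setminus\{x\}$ in $X\setminus\{x,y\}$.

If a walk from~$A$ has a neutral member, interchange $x$ and $y$ in all
members after the first neutral one. The interchange fixes neutral
sets, so the result is an $h$-walk, and the operation is its own
inverse. It matches the remaining walks from $A$ to~$B$ with
\emph{all} walks from $A$ to~$B'$, because each of the latter has a
neutral member. Thus
\[
w_X(A,B)
=w_{X\setminus\{x,y\}}\bigl(A\setminus\{x\},B\setminus\{x\}\bigr)
+w_X(A,B').
\]
Both pairs on the right have $d-1$ common elements. By induction,
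$e_h(k)$ occurs there with the coefficient
$\binom{d-1}{n-1-k}+\binom{d-1}{n-k}=\binom d{n-k}$.
\end{proof}

\begin{proposition}\label{P2}
If $h_0=h_m=0$, then the number of $h$-walks starting at a given
$n$-element subset $A$ of~$X$ is
\[
\sum_{k=0}^n\binom nk\binom{n+k}ke_h(k).
\]
\end{proposition}

\begin{proof}
Sum \eqref{key} over all $n$-element subsets~$B$. The coefficient of
$e_h(k)$ counts the pairs $(C,B)$ with $C\subseteq A\cap B$ and
$|C|=n-k$. There are $\binom nk$ choices of $C\subseteq A$, and then
$\binom{n+k}k$ choices of $B\supseteq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(a)}]
Let $h(j)=(0,-j,0,-j,\dots,-j,0)$, with $2r+1$ entries. An $h(j)$-walk
consists of $r$ rounds, each offering $\binom nj$ deletions and
$\binom{n+j}j$ insertions. By Proposition~\ref{P2},
\[
\binom nj^r\binom{n+j}j^r
=\sum_{k=0}^n\binom nk\binom{n+k}ke_{h(j)}(k).
\]
Since $e_{h(j)}(k)=0$ for $j>k$, summing over $j=0,\dots,n$ gives
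\eqref{def} with $c_k^{(r)}=\sum_{j=0}^ke_{h(j)}(k)$.
\end{proof}

This solves Problem~1. The interchange of $x$ and $y$ is a form of the
classical reflection principle. The shape of \eqref{key} comes from
the theory of the Johnson scheme. There the matrices with entries
$\binom{|A\cap B|}i$ form a basis of the Bose--Mesner algebra, and
R.\,M.~Wilson \cite{Wi} computed their eigenvalues; see
\cite[Sections 4 and~5]{GGM}. For subsets containing half of the
ground set, these eigenvalues are the numbers $\binom nk\binom{n+k}k$.
Proposition~\ref{P1} is an elementary substitute for that theory.

For Theorem~\ref{T2} we only have to change~$h$. To match Strehl's
notation we use the classical inverse of \eqref{leg},
\begin{equation}\label{inv}
\binom{2n}nc_n=\sum_{k=0}^n(-1)^{n-k}d_{n,k}a_k,
\end{equation}
whose proof we recall. As $\binom kl\binom{k+l}l=\binom{2l}l\binom{k+l}{2l}$,
the polynomial $f(z)=\sum_{l=0}^n\binom{2l}l\binom{z+l}{2l}c_l$
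satisfies $f(-1-k)=f(k)=a_k$ for $0\le k\le n$. Its difference of order
$2n$ is the constant $\binom{2n}nc_n$, and it also equals
$\sum_{k=-n}^n(-1)^{n-k}\binom{2n}{n-k}f(k)$. Combining the terms with
indices $k$ and $-1-k$ gives \eqref{inv}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $u_{n,j}^{(r)}=e_h(n)$, where
\[
h=\bigl(0,-j,j,-j,\dots,(-1)^rj,0\bigr)
\]
has $r+2$ entries. An $h$-walk from a given set has $\binom nj$ choices
for its first step, $\binom{n+j}{2j}$ for each of the next $r-1$ steps,
and $\binom{n+j}j$ for the last. The product of these numbers is
$\binom{2j}j\binom{n+j}{n-j}^r$. By Proposition~\ref{P2}, this is the
Legendre transform of the sequence $\{u_{k,j}^{(r)}\}_{k\ge0}$.
Hence \eqref{inv} gives
\[
\binom{2j}jt_{n,j}^{(r)}=\binom{2n}nu_{n,j}^{(r)}.\qedhere
\]
\end{proof}

The $j$th summand on the left of \eqref{def} is $\binom{2j}j^{r-1}$
times the Legendre transform just found, and $u_{k,j}^{(r)}=0$ for
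$j>k$. Therefore
\begin{equation}\label{cu}
c_n^{(r)}=\sum_{j=0}^n\binom{2j}j^{r-1}u_{n,j}^{(r)}.
\end{equation}

\section{Zudilin's multiple sums}

It remains to count the walks in \eqref{cu}. Fix $j\ge0$. For $s\ge0$,
let $v_s(n)=e_h(n)$, where $h=(-j,j,-j,\dots,j,-j)$ has $2s+1$ entries.
Then $v_s(n)=0$ for $n<j$. Only the empty set is disjoint from itself,
so $v_0(j)=1$ and $v_0(n)=0$ for $n\ne j$.

\begin{proposition}\label{P3}
Let $s\ge1$ and $0\le b\le j\le n$, and let $h=(-j,j,\dots,-j,j,-b)$
have $2s+1$ entries. Then
\[
e_h(n)=\sum_{k=j}^n
\binom{j+b}{n-k}\binom{k+j}{k-j}\binom{k+b}{k-j}v_{s-1}(k).
\]
\end{proposition}

\begin{proof}
Take disjoint $A,B\subseteq X$ of sizes $n-j$ and $n-b$. Given an
$h$-walk from $A$ to~$B$, drop its two ends and replace the other
$2s-1$ members by their complements. This is a bijection onto the
$(-j,j,\dots,-j)$-walks with $2s-1$ members whose first member $S$ is
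disjoint from~$A$ and whose last member $T$ is disjoint from~$B$.
Summing \eqref{key} over all such $(n-j)$-element sets $S$ and~$T$,
we get
\[
e_h(n)=\sum_{k=j}^nv_{s-1}(k)\sum_{S,T}\binom{|S\cap T|}{n-k}.
\]
The inner sum counts the triples $(C,S,T)$ with $C\subseteq S\cap T$
and $|C|=n-k$. First choose $C$ among the $j+b$ elements outside
$A\cup B$. Then choose the $k-j$ elements of $S\setminus C$ among the
$k+j$ elements outside $A\cup C$, and the $k-j$ elements of
$T\setminus C$ among the $k+b$ elements outside $B\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(b)}]
Let $n\ge j$. Proposition~\ref{P3} with $b=j$ gives
\begin{equation}\label{rec}
v_1(n)=\binom{2j}{n-j},
\qquad
v_s(n)=\sum_{k=j}^n\binom{2j}{n-k}\binom{k+j}{k-j}^2v_{s-1}(k).
\end{equation}
Consider the walks from $A$ to $X\setminus A$ counted by
$u_{n,j}^{(r)}$. The member $A_1$ is any of the $\binom nj$ subsets
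of~$A$ of size $n-j$.

If $r=2s+1$, then $A_r$ is any of the $\binom nj$ subsets of
$X\setminus A$ of size $n-j$. It is disjoint from~$A_1$, so
\[
u_{n,j}^{(2s+1)}=\binom nj^2v_s(n).
\]

If $r=2s$, then the walks from $A_1$ to the disjoint set $X\setminus A$
are counted by Proposition~\ref{P3} with $b=0$, so
\[
u_{n,j}^{(2s)}=\binom nj\sum_{k=j}^n
\binom j{n-k}\binom{k+j}{k-j}\binom kjv_{s-1}(k).
\]

Substitute these values in \eqref{cu}. For $s=1$, the values of $v_0$
and $v_1$ give the formulae for $c_n^{(2)}$ and $c_n^{(3)}$. For
$s\ge2$, iterating \eqref{rec} down to $v_1(k_{s-1})$ gives the two
multiple sums.
\end{proof}

Guo, Jouhet and Zeng \cite{GJZ} constructed $q$-analogues
$c_n^{(r)}(q)$ of Schmidt's numbers, which are polynomials with
non-negative integer coefficients. In view of Theorem~\ref{T1}(a),
this suggests a final question.

\begin{problem}
Find a natural statistic on the walks of Theorem~{\rm\ref{T1}(a)}
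whose generating function is $c_n^{(r)}(q)$.
\end{problem}

\end{document}
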